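\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\Orb}{\mathcal O}
\newcommand{\uu}{\mathfrak u}
\newcommand{\gl}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\begin{document}

\title{Gauge theories on noncommutative tori and their orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that two gauge theories on noncommutative tori have isometric spaces of gauge orbits if and only if they are related by gauge Morita equivalence, up to charge conjugation. For simple tori every isometry arises in this way.
\end{abstract}

\maketitle

In this paper I prove a converse to the duality theorem for noncommutative tori reviewed by A. Schwarz in [1]. I first recall that theorem and formulate the results. The rest of the paper contains the proofs.

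Gauge theories on noncommutative tori $T^d_\theta$ describe toroidal compactifications of M(atrix) theory [2]. It was shown in [3] that gauge (or complete) Morita equivalence of tori leads to physical equivalence of these theories. Such an equivalence is given by a linear identification of the Lie algebras of translations of the two tori, together with an equivalence bimodule $P$. This bimodule should carry a Hermitian connection $\nabla^P$ of constant curvature that obeys the Leibniz rule for both tori. By [3], [4] and [5, Theorem 1.2], the tori $T^d_\theta$ and $T^d_{\theta'}$ are gauge Morita equivalent exactly when
\begin{equation}\label{orbit}
\theta'=(\mathsf A\theta+\mathsf B)(\mathsf C\theta+\mathsf D)^{-1},\qquad
\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}\in SO(d,d,{\bf Z}).
\end{equation}
Elliott and Li proved that for generic $\theta$ ordinary Morita equivalence of the smooth algebras already implies \eqref{orbit} [6]. For $C^*$-algebras this is false [4], [7].

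In all these results an equivalence of categories of modules is part of the data. They do not tell us whether two gauge theories can be equivalent for some other reason, for example through a nonlinear and nonlocal change of fields. We will see that for classical theories this does not happen. We use only the configuration space with the distance defined by the kinetic energy, and we need no genericity assumption on $\theta$.

By a {\it gauge theory} we mean a smooth torus $A=T^d_\theta$ with $d\geq2$, a Euclidean metric on its Lie algebra of translations, and a nonzero finitely generated projective Hermitian right $A$-module $E$. Connections $\nabla=(\nabla_1,\dots,\nabla_d)$ are smooth and Hermitian, and are written in an orthonormal basis. Let $B={\rm End}_AE$, and let $\tau$ be its canonical trace normalized by $\tau(1)=1$. (A coupling constant can be absorbed in the metric.) We put $\ip xy=\tau(x^*y)$ and $\|x\|^2=\ip xx$; for $d$-tuples we sum over components. Unitaries $u\in B$ act on connections by $u\cdot\nabla=u\nabla u^*$. The {\it orbit space} $\Orb(E)$ is the set of orbits $[\nabla]$ with the distance
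\begin{equation}
\rho([\nabla],[\tilde\nabla])=\inf_u\|u\cdot\nabla-\tilde\nabla\|.
\end{equation}

Suppose that a gauge Morita equivalence $P$ identifies the Lie algebras of translations isometrically and that $E'\cong E\otimes_AP$. We call the map $\nabla\mapsto\nabla\otimes1+1\otimes\nabla^P$ a {\it duality}. There is also {\it charge conjugation}, which replaces the algebra, the module and the connection by their complex conjugates. It changes $\theta$ to $-\theta$. Both operations induce isometries of orbit spaces.

\claim{Theorem 1}{The orbit spaces of two gauge theories on $T^d_\theta$ and $T^{d'}_{\theta'}$ are isometric if and only if the theories are related by a duality, possibly followed by charge conjugation. In this case $d=d'$, and \eqref{orbit} holds for $\theta'$ or for $-\theta'$.}

The sign cannot be omitted, since for $d=3$ the matrices $\theta$ and $-\theta$ can lie in different orbits [4].

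\claim{Theorem 2}{If $B$ is not commutative, the same conclusion follows from an isometry between nonempty open subsets of the orbit spaces. It even follows from a linear isometry between the tangent spaces at two irreducible connections that preserves sectional curvature.}

\claim{Theorem 3}{If $T^d_\theta$ has trivial center (equivalently, is simple), then every isometry of $\Orb(E)$ onto $\Orb(E')$ is induced by a duality, possibly followed by charge conjugation.}

A duality changes the curvature $F_{ij}=[\nabla_i,\nabla_j]$ only by the constant curvature of $P$. So in the situation of Theorem 3 a change of fields that preserves the kinetic energy also preserves the Yang--Mills functional $\sum\|F_{ij}+b_{ij}\cdot 1\|^2$, up to a change of the constant background $b_{ij}$. All three theorems concern classical configuration spaces. They say nothing about dualities that exist only in the quantum theory or that mix coordinates with momenta.

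For ordinary gauge theories the metric and curvature of the orbit space were studied by Singer [8] and by Babelon and Viallet [9], and the distance $\rho$ by Orland [10]. Our Lemma 5 is a version of the curvature formula of [8], [9]. Lemma 6 is an analog of the description of geodesics in finite-dimensional orbit spaces [11]. The question itself is modeled on Royden's theorem about Teichm\"uller space [12]; for the $L^2$ metric on the space of Riemannian metrics it is studied in [13]. The main point of the proof is that the curvature of the orbit space, tested on rapidly oscillating fields, determines the Lie algebra of the gauge group. A theorem of Miers [14] then gives the associative algebra.

\bigskip

Let us fix the notation for the proofs. The monomials $U_k\in A$ are labeled by a lattice $\Gamma\subset{\bf R}^d$ so that the basic derivations act by $\delta_jU_k=ik_jU_k$. They generate translations $\alpha_x$, $x\in{\bf R}^d$. We write $E=pA^N$ and $B=pM_N(A)p$. Let $\uu$ be the skew-adjoint part of $B$, let $L^2$ be the Hilbert completion of $B$, and let $M$ be its von Neumann completion, with operator norm $\|\cdot\|_\infty$. Sobolev spaces $H^s$ are defined by Fourier series, and $M^k$ consists of the elements whose $\delta$-derivatives of order at most $k$ are bounded. The spaces $M^k$, $M\cap H^1$, and $H^s$ for $s>d/2$ are algebras. We have $H^s\subset M^k$ for $s>k+d/2$, and $\bigcap H^s=B$.

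A connection defines derivations $D_j=[\nabla_j,\,\cdot\,]$ of $B$. They have the form $\delta_j+\ad h_j$ with $h_j\in M_N(A)$, and $\tau D_j=0$. A {\it field} is a $d$-tuple $X$ of skew-adjoint elements. We have
\[
u\cdot(\nabla+X)=\nabla+uXu^*-(Du)u^*.
\]
Put $D^*X=-\sum D_jX_j$ and $\Delta=D^*D$. The operator $\Delta$ differs from the flat Laplacian by terms of lower order. Hence it has compact resolvent, its form domain is $H^1$, and the domain of $\Delta^k$ is $H^{2k}$. We let $\Delta^{-1}$ vanish on $\ker D$; it is compact as an operator $L^2\to H^1$. The connection is {\it irreducible} if the finite-dimensional $*$-algebra $\ker D$ consists of scalars.

Let $W$ be the space of smooth fields with $D^*X=0$. For irreducible $\nabla$ this is the tangent space of $\Orb(E)$. The orthogonal projection onto its closure is $\Pi=1-D\Delta^{-1}D^*$. For $X,Y\in W$ and skew-adjoint $\xi\in M$ we put
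\begin{equation}
m(X,Y)=\sum_j[X_j,Y_j],\qquad \mu=\Delta^{-1}m,\qquad K_\xi=\Pi(\ad\xi)\Pi .
\end{equation}
Then $\ip{K_\xi X}Y=\ip\xi{m(X,Y)}$. We write $(\xi,\eta)=\ip{D\xi}{D\eta}$ and $|\xi|=\|D\xi\|$.

The center of $B$ is spanned by the elements $pU_k$ with $U_k$ central; these $k$ form a subgroup $\Gamma_0\subset\Gamma$. Thus it is the algebra of smooth functions on an ordinary torus, possibly a point. On this torus $\tau$ is the Haar measure, and the $D_j$ are constant vector fields that span the tangent space and do not depend on $\nabla$. In particular the automorphisms $\exp(\sum x_jD_j)$ of $B$ act transitively on it.

Let $Z$ be the center of $M$, and let $x\mapsto x^\natural$ be the center-valued trace. One obtains $x^\natural$ by taking the matrix trace of $x$, discarding the Fourier modes outside $\Gamma_0$, and multiplying by $p/\dim E$. (The first two operations send $p$ to a constant, because $\delta_jp=[[\delta_jp,p],p]$.) Hence $\natural$ preserves $B$ and $H^s$ and commutes with $D_j$. We denote by $M_0$ the space of skew-adjoint $\xi\in M$ with $\xi^\natural=0$. Primes always refer to the second theory.

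\claim{Lemma 1}{Let $X$ be an $L^2$ field. If the distributions $D^*X$ and $D_iX_j-D_jX_i$ belong to $M^k$, then $X_j\in M^k$. Moreover, $\|D\Delta^{-1}f\|_\infty\leq C\|f\|_\infty$ for $f\in M$ orthogonal to $\ker D$.}

The Green function of an ordinary flat torus and its first derivatives are integrable. If $G$ is one of these functions, the convolution $y\mapsto\int G(x)\alpha_x(y)\,dx$ is therefore bounded on $M^k$. It also maps $H^s$ to $H^{s+1}$. (Here we work in the completions of $M_N(A)$.) Move the terms containing $h_j$ to the right-hand side and invert the flat operator. We get an equation $y=g+Sy$ for $y=X$, where $g\in M^k$ and $S$ has the same two mapping properties. Then
\[
y=g+Sg+\dots+S^{n-1}g+S^ny ,
\]
and the last term lies in $H^n\subset M^k$ for large $n$. For the second statement apply the same argument, with $k=0$, to $y=(\xi,\delta_1\xi,\dots,\delta_d\xi)$, where $\xi=\Delta^{-1}f$. \qed

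\bigskip

Oscillating fields are constructed in the following way. For a unit vector $e\in{\bf R}^d$ choose $k_n\in\Gamma$ with $k_n/|k_n|\to e$. Conjugation by $U_{k_n}$ is a translation, and translations form a compact group. Replacing $k_n$ by suitable positive multiples, we can assume that these translations tend to the identity and that $|k_n|\to\infty$. We call $w_n=pU_{k_n}p$ a {\it wave} in the direction $e$.

In operator norm we have $w_n^*w_n\to1$, $w_nw_n^*\to1$, and $[w_n,a]\to0$ for $a\in B$. Also
\begin{equation}\label{wave}
\|D_jw_n-i(k_n)_jw_n\|_\infty=O(1).
\end{equation}
By density $\|[w_n,a]\|\to0$ for $a\in L^2$. Since Fourier coefficients tend to zero, $w_n^l\to0$ weakly for each $l\geq1$. Hence $c_n=(w_n+w_n^*)/\sqrt2$ satisfies $c_n\to0$ and $c_n^2\to1$ in the weak$^*$ topology.

Since $d\geq2$, we can choose unit vectors $\epsilon_n\perp k_n$. For skew-adjoint $a\in L^2$ put
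\[
X_n(a)=\Pi(\epsilon_n\,a\circ c_n),\qquad a\circ c=\tfrac12(ac+ca).
\]

\claim{Lemma 2}{{\rm(a)} $\|X_n(a)-\epsilon_nac_n\|\to0$. In particular $X_n(a)\to0$ weakly and $\|X_n(a)\|\to\|a\|$.

{\rm(b)} For $a,b\in\uu$ we have $X_n(a)\in W$, and $m(X_n(a),X_n(b))\to[a,b]$ weakly in $L^2$.

{\rm(c)} $\|K_\xi X_n(a)-X_n([\xi,a])\|\to0$ for skew-adjoint $\xi\in M$.}

Let $a\in\uu$. By \eqref{wave} and $\epsilon_n\perp k_n$, the sequence $f_n=D^*(\epsilon_n\,a\circ c_n)$ is bounded in operator norm. It tends weakly to zero. So the correction $D\Delta^{-1}f_n$ tends to zero in $L^2$, and by Lemma 1 it is bounded in operator norm. This gives (a) for smooth $a$, and then for all $a$ by density. It also shows that $m(X_n(a),X_n(b))-[a,b]c_n^2\to0$ in $L^2$, which gives (b). Statement (c) follows from (a) and $\|[\xi,c_n]\|\to0$, first for bounded $a$ and then by density. \qed

\claim{Lemma 3}{{\rm(a)} Let $\xi\in L^2$ be skew-adjoint with $\xi^\natural=0$. If $|\ip\xi{m(X,Y)}|\leq C\|X\|\|Y\|$ on $W$, then $\|\xi\|_\infty\leq C$.

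{\rm(b)} If $K_\xi$ is compact, then $\xi$ is central.

{\rm(c)} If $\sum z_jD_j=\ad h$ on $B$, with $z_j\in Z$ and $h\in M$, then all $z_j=0$.}

In (a), Lemma 2 gives $\|[\xi,a]\|\leq C\|a\|$ for $a\in\uu$. By linearity and Kaplansky density this holds for all $a\in M$. Let $e_+$ and $e_-$ be the spectral projections of $h=i\xi$ for $(C,\infty)$ and $(-\infty,0]$. A nonzero $a\in e_+Me_-$ would satisfy $\ip a{[h,a]}>C\|a\|^2$. Thus $e_+Me_-=0$. Since $h^\natural=0$, the central support of $e_-$ is $1$, so $e_+=0$. The same applies to $-h$.

Statement (b) follows from Lemma 2(a),(c). For (c), apply both sides to $w_n/|k_n|$ and use \eqref{wave}. \qed

\claim{Lemma 4}{Irreducible connections are dense, and any two of them can be joined by a polygonal line of irreducible connections.}

Let $I$ be a segment in the space of connections, possibly a point. Consider the skew-adjoint $v$ with $\|v\|=1$ and $\tau(v)=0$ that satisfy $Dv=0$ for some connection in $I$. They form a compact set $\Sigma\subset L^2$ without central elements. So there are $a_1,\dots,a_r\in\uu$, as small as we wish, such that no $v\in\Sigma$ commutes with all of them. Put
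\[
c_{n,l}=(w_n^l+w_n^{*l})/\sqrt2,\qquad Y_n=\epsilon_n\sum_la_l\circ c_{n,l}.
\]

Suppose that $\nabla^{(n)}+s_nY_n$ is reducible for infinitely many $n$, where $\nabla^{(n)}\in I$ and $0\leq s_n\leq1$. Then there are skew-adjoint traceless unit vectors $v_n$ with
\begin{equation}\label{red}
D^{(n)}v_n=-s_n[Y_n,v_n].
\end{equation}
They are bounded in $H^1$, so a subsequence converges in $L^2$ to some $v$. The right side of \eqref{red} tends weakly to zero, hence $v\in\Sigma$. If $I$ is a single irreducible connection, this is impossible for any choice of the $a_l$.

For general $I$ let $s_n=1$, and pair \eqref{red} with $\epsilon_n\,b\circ c_{n,l}$, $b\in\uu$. The divergence of this field is bounded and tends weakly to zero, so the left side tends to zero. Since $c_{n,l}c_{n,l'}\to\delta_{ll'}$ weakly, we get $\ip{[a_l,v]}b=0$ for all $l$ and $b$. This is a contradiction.

Thus $I+Y_n$ consists of irreducible connections for large $n$, which proves density. If the ends $\nabla,\tilde\nabla$ of $I$ are irreducible, the line through $\nabla$, $\nabla+Y_n$, $\tilde\nabla+Y_n$, $\tilde\nabla$ has the required property for large $n$. \qed

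\bigskip

We turn to the metric geometry of the orbit space. We do not assume that an isometry is differentiable, so tangent vectors and curvature have to be expressed through $\rho$. Notice that
\begin{equation}\label{dist}
\rho([\nabla+X],[\nabla+Y])=\inf_u\|Du+Xu-uY\|.
\end{equation}
If this infimum is zero, a minimizing sequence has a weak $H^1$ limit point $u$ which is unitary and solves $Du=uY-Xu$. Such a $u$ is smooth. Hence $\rho$ is indeed a metric. By a {\it geodesic} we mean a map of an interval into $\Orb(E)$ that multiplies all distances by a constant.

\claim{Lemma 5}{Let $X,Y\in W$. If $\|X\|_\infty$ is small enough (depending on $\nabla$), then $[\nabla+tX]$ is a geodesic for $0\leq t\leq1$. If $\nabla$ is irreducible, it is a geodesic for $|t|\leq1$, and for arbitrary $X,Y\in W$
\begin{equation}\label{exp}
\rho([\nabla+tX],[\nabla+tY])^2=t^2\|X-Y\|^2-t^4|\mu(X,Y)|^2+O(|t|^5).
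\end{equation}}

Write $u=c+v$ with $c\in\ker D$ and $v\perp\ker D$. Then $\|v\|\leq C\|Du\|$. Since $D^*(Xc)=0$, we have
\[
\|Du+Xu\|^2=\|Du\|^2+2{\rm Re}\ip{Du}{Xv}+\|X\|^2\geq\|X\|^2
\]
for small $\|X\|_\infty$. This proves the first statement.

Now let $\nabla$ be irreducible, and let $\eta=\max(\|X\|_\infty,\|Y\|_\infty)$ be small. The element $c$ is a number, and we can assume $c\geq0$. Split $v=\xi+\zeta$ into its skew-adjoint and self-adjoint parts. Unitarity gives $c^2=1-\|v\|^2$ and $2c\zeta=\|v\|^2-v^*v$. In particular the $L^1$ norm of $c\zeta$ is at most $\|v\|^2$. Expanding, we find
\begin{gather*}
\|Xu-uY\|^2=\|X-Y\|^2+2c\ip\xi{m(X,Y)}+O(\eta^2\|v\|^2),\\
\ip{Du}{Xu-uY}=\ip{Du}{Xv-vY}=O(\eta\|Du\|^2).
\end{gather*}
Therefore
\[
\|Du+Xu-uY\|^2=\|X-Y\|^2+(1+O(\eta))\|Du\|^2+2c\,(\xi,\mu(X,Y)).
\]
Since $|\xi|\leq\|Du\|$, this is at least $\|X-Y\|^2-(1+O(\eta))|\mu(X,Y)|^2$. For proportional $X,Y$ we have $\mu=0$, and the second statement follows. Replacing $X,Y$ by $tX,tY$ gives the lower bound in \eqref{exp}. The choice $u=\exp(-t^2\mu(X,Y))$ gives the upper bound. \qed

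\medskip

Formula \eqref{exp} says that the sectional curvature for orthonormal $X,Y\in W$ is $3|\mu(X,Y)|^2$. This is the curvature meant in Theorem 2.

\claim{Lemma 6}{Every geodesic $\gamma$ with $\gamma(0)=[\nabla]$ has the form $\gamma(t)=[\nabla+tX]$ with $X\in W$.}

We can assume that $\gamma$ has unit speed. Suppose first that $0$ is an interior point of the interval. For $t\neq0$ choose $\nabla+X_{t,n}\in\gamma(t)$ with $\|X_{t,n}\|\to|t|$. For $s<0<t$ we have $\|X_{s,n}-X_{t,n'}\|\geq t-s$. It follows that $\|X_{s,n}/s-X_{t,n'}/t\|\to0$ as $n,n'\to\infty$. So all the sequences $X_{t,n}/t$ converge in $L^2$ to the same field $X$.

No gauge transformation $e^{r\xi}$ brings $\nabla+X_{t,n}$ closer to $\nabla$ than $|t|$. Passing to the limit in $n$ and differentiating at $r=0$, we get $D^*X=0$.

Put $Y_t=X_{t,1}$, and write $\nabla+X_{t,n}=u_{t,n}\cdot(\nabla+Y_t)$. The $u_{t,n}$ are bounded in $H^1$, so a subsequence converges in $L^2$ to a unitary $u_t\in M\cap H^1$. Let $F$ and $F^t$ be the curvatures of $\nabla$ and $\nabla+Y_t$. In the limit we obtain, in the sense of distributions,
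\begin{gather}
Du_t=u_tY_t-tXu_t,\label{ode}\\
F_{ij}+t(D_iX_j-D_jX_i)+t^2[X_i,X_j]=u_tF^t_{ij}u_t^*.\label{curv}
\end{gather}
Using \eqref{curv} for two values $s<0<t$, we eliminate the quadratic term. Thus $u_s,u_t\in M^k$ implies $D_iX_j-D_jX_i\in M^k$. Then $X\in M^k$ by Lemma 1, and $u_s,u_t\in M^{k+1}$ by \eqref{ode}. Starting with $k=0$, we see that $X$ and all $u_t$ are smooth. Now \eqref{ode} says that $\gamma(t)=[\nabla+tX]$.

If $0$ is an endpoint, apply this at an interior point. The field $X$ has zero divergence for every connection on the line, so a gauge transformation gives the required form. \qed

\medskip

Let $\Psi$ be an isometry between open subsets of $\Orb(E)$ and $\Orb(E')$. By Lemma 4 its domain contains the class of an irreducible $\nabla$. Choose $\nabla'\in\Psi[\nabla]$. We claim that $\nabla'$ is irreducible too.

Take $Y\in W'$. By Lemmas 5 and 6 the short geodesic $[\nabla'+tY]$, $t\geq0$, is the image of some $[\nabla+tX]$. The latter extends to a geodesic for small negative $t$. The image of the extension is $[\nabla'+tX']$ with $\|X'\|=\|Y\|$. For every unitary $c\in\ker D'$ and small $t>0$ we get
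\[
2t\|Y\|=\rho([\nabla'-tX'],[\nabla'+tY])\leq t\|X'+cYc^*\|.
\]
Hence $cYc^*=X'$ for all $c$, and in particular $X'=Y$. So $\ker D'$ commutes with $W'$. By Lemma 3(b) it is central, and therefore scalar.

We can now define $J:W\to W'$ by $\Psi[\nabla+tX]=[\nabla'+tJX]$ for small $|t|$. By \eqref{exp} this map is well defined and preserves distances. It fixes $0$, so it is linear, and we have just seen that it is onto. The next term of \eqref{exp} gives
\begin{equation}\label{sect}
|\mu'(JX,JY)|=|\mu(X,Y)|.
\end{equation}

\bigskip

The reconstruction of the gauge theory starts from \eqref{sect}. Until the end of the proof of Theorem 2 we assume only that $B$ is not commutative, that $\nabla,\nabla'$ are irreducible, and that $J$ is a linear isometry of $W$ onto $W'$ obeying \eqref{sect}.

Let $\gl$ be the Hilbert space of skew-adjoint $\xi\in H^1$ with $\xi^\natural=0$, with the inner product $(\ ,\ )$. The map $\mu$ takes values in $\gl$. The next lemma is similar in spirit to the classical rigidity theorems in which curvature determines the second fundamental form.

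\claim{Lemma 7}{There is a linear isometry $\lambda$ of $\gl$ onto $\gl'$ such that
\begin{equation}\label{lam}
\ip{\lambda\xi}{m'(JX,JY)}=\ip\xi{m(X,Y)},\qquad X,Y\in W.
\end{equation}}

Consider the form
\[
\Omega(X,Y,U,V)=(\mu(X,Y),\mu(U,V))-(\mu'(JX,JY),\mu'(JU,JV)).
\]
It is skew in each pair and symmetric under the exchange of pairs, and $\Omega(X,Y,X,Y)=0$. Polarization shows that it is totally antisymmetric.

Fix $a,b\in\uu$ and put $X_n=X_n(a)$, $Y_n=X_n(b)$. The sequences $X_n$, $Y_n$, $JX_n$, $JY_n$ tend weakly to zero in $L^2$. For fixed $U\in W$ the fields $U$ and $JU$ are bounded. By compactness of $\Delta^{-1}$ and $\Delta'^{-1}$, the elements $\mu(X_n,U)$ and $\mu'(JX_n,JU)$ tend to zero in norm. The same holds for $Y_n$. Hence
\[
\Omega(X_n,Y_n,U,V)=-\Omega(X_n,U,Y_n,V)\longrightarrow0.
\]

By Lemma 2(b), $\mu(X_n,Y_n)$ converges in norm to $v=\Delta^{-1}[a,b]$. By \eqref{sect} a subsequence of $\mu'(JX_n,JY_n)$ has a weak limit $v'$. Regarding $\mu$ as a linear map on $\Lambda^2W$, we obtain
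\begin{equation}\label{pair}
(v,\mu\beta)=(v',\mu'J\beta),\qquad\beta\in\Lambda^2W.
\end{equation}
Let $v_1,v_2$ be two such elements. Put $v=v_1$ in \eqref{pair}, and let $\beta$ run through the subsequence of $X_n\wedge Y_n$ that defines $v_2'$. We get $(v_1,v_2)=(v_1',v_2')$.

The elements $v$ span a dense subspace of $\gl$, since an element orthogonal to all of them is central. So $v\mapsto v'$ extends to an isometric embedding $\lambda:\gl\to\gl'$, and $\lambda^*\mu'J\beta=\mu\beta$. This is \eqref{lam}. It also gives $|\mu\beta|\leq|\mu'J\beta|$, and by symmetry we have equality. Hence all $\mu'J\beta$ lie in the range of $\lambda$. They are dense in $\gl'$ by Lemma 2(b), so $\lambda$ is onto. \qed

\claim{Lemma 8}{Relation \eqref{lam} also defines a bounded Lie algebra isomorphism $\lambda:M_0\to M_0'$, and $K'_{\lambda\xi}=JK_\xi J^{-1}$ on the closure of $W'$.}

By Lemma 3(a), relation \eqref{lam} determines $\lambda\xi$ uniquely, and $\|\lambda\xi\|_\infty\leq2\|\xi\|_\infty$ for $\xi\in\gl\cap M$. Every $\xi\in M_0$ is a strong limit of a bounded sequence in $\uu\cap M_0$. A weak$^*$ limit point of the images satisfies \eqref{lam}. Together with the same argument for $J^{-1}$, this gives a bounded linear bijection $M_0\to M_0'$. It is weak$^*$ continuous on bounded sets, and \eqref{lam} is the stated relation between $K$ and $K'$.

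Let $\xi,\eta\in\uu\cap M_0$. For $X\in W$ we have $D^*[\xi,X]=-\sum[D_j\xi,X_j]$. Therefore $(1-\Pi)(\ad\xi)\Pi$ is compact, and so is $[K_\xi,K_\eta]-K_{[\xi,\eta]}$. Conjugating by $J$, we find that
\[
[K'_{\lambda\xi},K'_{\lambda\eta}]-K'_{\lambda[\xi,\eta]}
\]
is compact. Apply this operator to the fields $X'_n(a)$. Lemma 2(a),(c) shows that $[\lambda\xi,\lambda\eta]-\lambda[\xi,\eta]$ commutes with every $a$. It lies in $M_0'$, so it is zero. The bracket is separately weak$^*$ continuous, and the identity extends to $M_0$. \qed

\medskip

We will use self-adjoint elements $\xi_1,\dots,\xi_r\in B$ with
\begin{equation}\label{part}
\xi_i^\natural=0,\qquad\sum_i(\xi_i^2)^\natural=1.
\end{equation}
To find them, take a self-adjoint $\xi\neq0$ in $B$ with $\xi^\natural=0$. Then $(\xi^2)^\natural$ is a nonzero nonnegative smooth function on the central torus. For suitable finitely many images of $\xi$ under the automorphisms $\exp(\sum x_jD_j)$, the sum of these functions is positive everywhere. Divide the images by its square root. Since $M'_0\neq0$, there are similar elements $\xi_i'\in B'$.

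The theorem of Miers [14] states the following. Let $\ell$ be a bounded $*$-linear map of a $C^*$-algebra onto a $C^*$-algebra, and suppose that $\ell$ preserves commutators. Then the weak closure of the target contains a central projection $q$ with this property: modulo a center-valued $*$-linear map vanishing on commutators, $q\ell$ is a $*$-homomorphism and $-(1-q)\ell$ is a $*$-antihomomorphism.

\claim{Lemma 9}{After replacing the second theory by its conjugate if necessary, $\lambda$ is the restriction of a $*$-isomorphism $\varphi:M\to M'$.}

Extend $\lambda$ complex linearly to $M_0^{\bf C}=\ker\natural$. Apply the theorem of Miers to the map $(x,z)\mapsto\lambda(x-x^\natural)+z$ of $M\oplus Z'$ onto $M'$. The center-valued term is bounded. It vanishes on $M_0^{\bf C}$, because by Dixmier's approximation theorem commutators span a norm dense subspace there. We obtain
\[
\lambda=\sigma\psi\ \text{ on }M_0^{\bf C},\qquad\sigma=2q-1,
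\]
where $\psi:M\to M'$ is a $*$-linear map, $q\psi$ is a homomorphism and $(1-q)\psi$ is an antihomomorphism.

The kernel of $\psi$ is an ideal that meets $M_0^{\bf C}$ only in $0$. So an element $x$ of the kernel is central and satisfies $x\xi_i=0$; by \eqref{part} it is zero. The range of $\psi$ contains $M_0'^{\bf C}$ and is closed under the product $\circ$. For $z\in Z'$ it contains $\sum(z\xi_i')\circ\xi_i'\in z+M_0'^{\bf C}$. Thus $\psi$ is bijective. It maps $Z$ onto $Z'$ and commutes with $\natural$.

It remains to deal with $\sigma$. For self-adjoint $\xi\in B$ with $\xi^\natural=0$ put $\eta=\xi^2-(\xi^2)^\natural$. The elements
\[
\psi\eta=(\lambda\xi)^2-((\lambda\xi)^2)^\natural,\qquad\sigma\psi\eta=\lambda\eta
\]
both belong to the algebra $M'\cap H^1$. Hence so do $f=\psi((\eta^2)^\natural)$ and $\sigma f$.

Suppose that $\eta\neq0$ for some $\xi$. Summing over translates as above, we get a central $f\geq{\rm const}>0$ with $f,\sigma f\in H^1$. Then $\sigma$ is an $H^1$ function with values $\pm1$ on a connected torus, so it is constant. If $\sigma=1$, take $\varphi=\psi$. If $\sigma=-1$, compose $J$ and $\lambda$ with charge conjugation and take $\varphi(x)=\overline{\psi(x)^*}$.

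Suppose finally that $\eta=0$ for all $\xi$. Then $xy+yx=2(xy)^\natural$ on $M_0^{\bf C}$. It follows that $\kappa(x)=2x^\natural-x$ is an antiautomorphism of $M$, equal to $1$ on $Z$ and to $-1$ on $M_0$. In this case take $\varphi=q\psi+(1-q)\psi\kappa$. \qed

\claim{Lemma 10}{We have $\tau'\varphi=\tau$, $\varphi(B)=B'$ and $\varphi\Delta=\Delta'\varphi$.}

We know that $\varphi$ preserves the form $(\ ,\ )$ on $M_0\cap H^1$. If $f\in Z\cap H^1$, then $\varphi(f)=\sum(\varphi(f\xi_i)\varphi(\xi_i))^\natural$ lies in $H^1$. If $f$ is also unitary, \eqref{part} gives
\[
\sum_i|f\xi_i|^2=|f|^2+\sum_i|\xi_i|^2,
\]
because the mixed terms are imaginary. The same identity holds for the images under $\varphi$, so $|\varphi(f)|=|f|$. Taking $f=e^{ih}$ we get $|\varphi(h)|=|h|$ for self-adjoint $h\in Z\cap H^1$. The center is orthogonal to $M_0$ for $(\ ,\ )$, and the same reasoning applies to $\varphi^{-1}$. Thus $\varphi$ maps $M\cap H^1$ onto $M'\cap H^1$ and preserves this form.

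Let $z$ be a nontrivial character of the central torus. It satisfies $|ze^{ih}|^2=|z|^2+|h|^2$ for all real central $h\in M\cap H^1$. Hence $f=\varphi(z)$ has the same property, which means that $f^*D'f$ has zero divergence. This form is also closed, so it is constant. Therefore $f$ is a multiple of a nontrivial character, and $\tau'(f)=0$. We conclude that $\tau'\varphi=\tau$ on $Z$. Since $\varphi$ commutes with $\natural$, this holds on $M$.

Now $\varphi$ is a unitary map of $L^2$ spaces that identifies the closed forms of $\Delta$ and $\Delta'$. So it intertwines these operators. It maps $B=\bigcap_k{\rm dom}\,\Delta^k$ onto $B'$. \qed

\medskip

The next step uses the familiar idea that a Dirichlet form determines its derivation (see [15]). Waves make the argument elementary here.

\claim{Lemma 11}{We have $d=d'$, and $\varphi D_j=D'_j\varphi$ for a suitable orthonormal basis in the second theory.}

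Identify $B$ with $B'$. Comparing $\Delta(ab)$ with $\Delta'(ab)$ we get $\sum D_ja\,D_jb=\sum D'_ja\,D'_jb$. Replacing $a$ by $ax$ gives
\begin{equation}\label{gamma}
\sum_jD_ja\cdot x\cdot D_jb=\sum_jD'_ja\cdot x\cdot D'_jb .
\end{equation}
Let $w_n$ be a wave of the first theory in the direction of the $l$-th basis vector. By \eqref{gamma} with $a=w_n^*$, $x=1$, $b=w_n$, the elements $(D'_jw_n)w_n^*/(i|k_n|)$ are bounded in $M$. Let $r_{jl}$ be their weak$^*$ limits along a subsequence. Then \eqref{wave} and \eqref{gamma} give
\[
D_la\cdot x=\sum_jD'_ja\cdot x\cdot r_{jl}.
\]
Comparison with the case $x=1$ shows that $\sum_jD'_ja\,[x,r_{jl}]=0$. Taking for $a$ waves of the second theory, we see that $r_{jl}\in Z$.

Thus $D_l=\sum_jr_{jl}D'_j$. There is a similar relation in the other direction, so by Lemma 3(c) the matrix $r$ is invertible over $Z$ and $d=d'$. The same lemma shows that the $r_{jl}$ are self-adjoint. Substitute the relation into \eqref{gamma}, take for $a$ a wave of the second theory, and use Lemma 3(c) again. We get $rr^t=1$.

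The entries of $r$ are smooth. Indeed,
\[
((D_lw)w^*)^\natural=\sum_jr_{jl}((D'_jw)w^*)^\natural
\]
for every $w\in B$. Let $w$ run through $d$ waves of the second theory in the coordinate directions, with $n$ large. After dividing by $i|k_n|$ we have a linear system for the $r_{jl}$ with smooth coefficients, whose matrix is close to the identity.

The commutators $[D_l,D_m]$ and $[D'_i,D'_j]$ are inner. Lemma 3(c) therefore gives $D_lr_{jm}=D_mr_{jl}$. The expression $\sum_j(D_lr_{jm})r_{jn}$ is then symmetric in $l,m$ and antisymmetric in $m,n$, so it vanishes. Hence $r$ is a constant orthogonal matrix, and we remove it by a change of basis. \qed

\medskip

Any $*$-isomorphism $\varphi:B\to B'$ with $\varphi D_j=D'_j\varphi$ comes from a duality. To see this, notice that the two-form $F'-\varphi(F)$ is central, and it is closed by the Bianchi identity. By Fourier expansion on the central torus it equals a constant plus $D'_i\gamma_j-D'_j\gamma_i$, where $\gamma$ is a smooth central field. Replace $\nabla'$ by $\nabla'-\gamma$. This does not change $D'$ and makes $F'-\varphi(F)$ constant.

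Nonzero projective modules over noncommutative tori are full [3]. Hence
\[
P=E^*\otimes_BE',\qquad E^*={\rm Hom}_A(E,A),
\]
is an equivalence bimodule between the two tori, and $E\otimes_AP\cong E'$. Here $B$ acts on $E'$ through $\varphi$. Let $\nabla^*$ be the dual connection on $E^*$. The operators
\[
\nabla^P_j=\nabla_j^*\otimes1+1\otimes\nabla'_j
\]
are well defined on $P$ because $\varphi D_j=D'_j\varphi$. They are Hermitian and obey the Leibniz rule for both tori. Their curvature is the constant $F'-\varphi(F)$. So $P$ is a gauge Morita equivalence, and the corresponding duality is
\begin{equation}\label{dual}
\nabla+X\longmapsto\nabla'+\varphi(X).
\end{equation}
This proves Theorem 2.

\bigskip

For the ``only if'' part of Theorem 1 it remains to consider commutative $B$. Then $m=0$, so $m'=0$ by \eqref{sect}, and $B'$ is commutative by Lemma 2(b). By Lemma 3(c) the group $\Gamma_0$ spans ${\bf R}^d$, and similarly for $\Gamma'_0$.

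All connections are now irreducible and have the same space $W$, on which gauge transformations act trivially. Each line $[\nabla+tX]$, $X\in W$, is locally a geodesic. By Lemma 6 and \eqref{exp} its image under $\Psi$ is locally straight with locally constant direction. Therefore $\Psi[\nabla+tX]=[\nabla'+tJX]$ for all $t$.

A unitary in $B$ is a character times $e^{ih}$. So for $X\in W$ the equality $[\nabla+X]=[\nabla]$ holds exactly when $X\in i\Gamma_0$. Consequently $J$ maps the lattice $i\Gamma_0$ isometrically onto $i\Gamma_0'$. This gives $d=d'$ and an isomorphism $\varphi:B\to B'$ with $\varphi D_j=D_j'\varphi$ in suitable orthonormal bases. The construction of $P$ applies as before.

Conversely, every duality has the form \eqref{dual} with $\varphi(b)=b\otimes1$. It intertwines the gauge groups and satisfies $\varphi D_j=D'_j\varphi$. For irreducible $\nabla$ every element $b-\tau(b)$ lies in the range of $\Delta$, so $\tau'\varphi=\tau$. Hence a duality induces an isometry of orbit spaces. For charge conjugation this is clear. Together with the criterion \eqref{orbit} this proves Theorem 1.

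For commutative $B$ the orbit space is the product of a flat torus and a pre-Hilbert space. This shows that the hypotheses of Theorems 2 and 3 cannot simply be dropped.

\bigskip

Finally we prove Theorem 3. The center of $B$ is now ${\bf C}$, so $x^\natural=\tau(x)$, and $B$ is not commutative by Lemma 3(c). Let $\nabla$ be irreducible. We identify the two theories by the duality \eqref{dual}, together with conjugation if it was needed. No correction $\gamma$ occurs. Then $\Psi[\nabla]=[\nabla]$, $\lambda=1$, and $J$ commutes with all $K_\xi$. By Lemmas 5 and 6,
\begin{equation}\label{local}
\Psi[\nabla+X]=[\nabla+JX]\quad\text{for }X\in W\text{ with }\|X\|_\infty\text{ small}.
\end{equation}

\claim{Lemma 12}{There is $R\in O(d)$ such that $JX=X+(R-1)\tau(X)$.}

Take $X\in W$ with $X$ and $JX$ small. Then $\nabla^{(1)}=\nabla+X$ and $\nabla^{(2)}=\nabla+JX$ are irreducible. Let $\Pi_1,\Pi_2$ be their projections, and let $J_1,\lambda_1$ be the maps constructed from $\Psi$ for this pair of connections.

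For $Y\in W$ write $Y=\Pi_1Y+D^{(1)}\xi$. The gauge transformation $e^{t\xi}$ shows that $[\nabla^{(1)}+tY]$ is within $O(t^2)$ of $[\nabla^{(1)}+t\Pi_1Y]$. The same holds at $\nabla^{(2)}$. From \eqref{local} and \eqref{exp} we get $J_1\Pi_1Y=\Pi_2JY$.

The operator $D^{(1)*}\Pi$ is bounded on $L^2$, so $(1-\Pi_1)\Pi$ is compact. Likewise $(1-\Pi)\Pi_1$ is compact. Hence $\Pi_1-\Pi$ is compact, and so is $\Pi_2-\Pi$. Extend $J$ and $J_1$ by zero on the orthogonal complements of their domains. Then $J_1-J$ is compact. Lemma 8 now shows that $K_{\lambda_1\xi}-K_\xi$ is compact, so $\lambda_1=1$ by Lemma 3(b).

Since $\lambda_1$ is an isometry in the sense of Lemma 7,
\[
\|D\xi+[X,\xi]\|=\|D\xi+[JX,\xi]\|,\qquad\xi\in\uu.
\]
Replace $X$ by $tX$ and take the term linear in $t$ in the squares. For $V=JX-X$ we get $\ip{D\xi}{[V,\xi]}=0$. Polarizing and using $D^*V=0$, we find $\sum_j[V_j,D_j\xi]=0$ for all $\xi\in B$. Taking $\xi=aw_n/|k_n|$ shows that the $V_j$ are central, hence scalar.

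So $JX-X$ is a constant field for every $X\in W$. As $J$ is an isometry, it fixes the traceless fields and acts orthogonally on the constant ones. \qed

\medskip

Put $Q(\nabla+X)=\nabla+X+(R-1)\tau(X)$ for all smooth fields $X$. For every connection $\tilde\nabla$ we have
\begin{equation}\label{large}
Q(u\cdot\tilde\nabla)=u\cdot Q(\tilde\nabla)+(R-1)v_u,\qquad v_u=-\tau((Du)u^*),
\end{equation}
and $v_u=0$ for $u=e^\xi$.

Consider all maps $\Phi=\Phi_0Q$, where $Q$ is as above with any $R\in O(d)$ and $\Phi_0$ is a duality, possibly followed by conjugation. Gauge transformations and constant shifts are dualities. So this class of maps does not depend on the base point $\nabla$, and it is stable under composition with gauge transformations on either side. Fix an integer $\nu>d/2+1$. We call $\Phi$ a {\it model} at a connection if $\Psi[\tilde\nabla]=[\Phi(\tilde\nabla)]$ for all $\tilde\nabla$ in some $H^\nu$ neighborhood of it.

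A model exists at every irreducible $\nabla$. This follows from the usual construction of a slice [16]. Consider the equation
\[
D^*(uXu^*-(Du)u^*)=0,\qquad u=e^\xi,
\]
for skew-adjoint traceless $\xi\in H^{\nu+1}$. Its linearization in $\xi$ at $X=0$, $\xi=0$ is $-\Delta$. By the implicit function theorem it has a small solution when $X$ is small in $H^\nu$. The equation expresses $\Delta u$ polynomially through $u$, $u^*$, $X$ and their first derivatives, so $u$ is smooth when $X$ is. Thus $u\cdot(\nabla+X)-\nabla$ is a small element of $W$, and $v_u=0$. Now \eqref{local}, Lemma 12 and \eqref{large} give a model.

A model at an irreducible $\nabla$ is unique up to a gauge transformation of $E'$. Indeed, after such a transformation two models have the same value $\nabla'$ at $\nabla$. Their linear parts map $W$ to $W'$, so both agree with $J$ on $W$, and in particular on constant fields. On traceless fields the linear part of a model has the form $X_j\mapsto\sum_lr_{jl}\lambda X_l$, where $\lambda$ is a Lie isomorphism and $r\in O(d)$. The map $\lambda$ obeys \eqref{lam}, so it is determined by $J$. The matrix $r$ obeys $D'_j\lambda=\sum_lr_{jl}\lambda D_l$, so it is determined by Lemma 3(c).

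It follows that, for a fixed $\Phi$, the set of points where $\Phi$ is a model is open and closed in any polygonal line of irreducible connections. By Lemma 4 a single $\Phi=\Phi_0Q$ is a model at all irreducible connections.

For any unitary $u\in B$ the map $\tilde\nabla\mapsto\Phi(u\cdot\tilde\nabla)$ is then also a model at $\nabla$. By uniqueness and \eqref{large} there is a unitary $u_1\in B$ with
\[
u\cdot\tilde\nabla+(R-1)v_u=u_1\cdot\tilde\nabla\quad\text{for all }\tilde\nabla.
\]
Comparing linear parts we see that $u^*u_1$ is scalar. Hence $(R-1)v_u=0$.

Take $u=w_n(w_n^*w_n)^{-1/2}$, where $w_n$ is a wave in the direction $e$. Since $w_n^*w_n\to1$ together with all derivatives, \eqref{wave} gives $v_u=-ik_n+O(1)$. Therefore $Re=e$ for every $e$, that is, $Q=1$. So $\Psi$ agrees with the isometry induced by $\Phi_0$ on the classes of irreducible connections. These are dense by Lemma 4, and Theorem 3 follows.

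\bigskip
\centerline{\bf References.}
\medskip

1. A. Schwarz, {\it Gauge Theories on Noncommutative Spaces}, lecture at ICMP 2000, arXiv preprint (November 2000).

2. A. Connes, M. Douglas and A. Schwarz, {\it Noncommutative Geometry and Matrix Theory: Compactification on Tori}, JHEP {\bf 02} (1998), 003.

3. A. Schwarz, {\it Morita Equivalence and Duality}, Nucl. Phys. {\bf B 534} (1998), 720--738.

4. M. Rieffel and A. Schwarz, {\it Morita Equivalence of Multidimensional Noncommutative Tori}, Int. J. Math. {\bf 10} (1999), 289--299.

5. H. Li, {\it Strong Morita Equivalence of Higher-dimensional Noncommutative Tori}, J. Reine Angew. Math. {\bf 576} (2004), 167--180.

6. G. Elliott and H. Li, {\it Morita Equivalence of Smooth Noncommutative Tori}, Acta Math. {\bf 199} (2007), 1--27.

7. G. Elliott and H. Li, {\it Strong Morita Equivalence of Higher-dimensional Noncommutative Tori. II}, Math. Ann. {\bf 341} (2008), 825--844.

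8. I. M. Singer, {\it The Geometry of the Orbit Space for Non-abelian Gauge Theories}, Physica Scripta {\bf 24} (1981), 817--820.

9. O. Babelon and C. M. Viallet, {\it The Riemannian Geometry of the Configuration Space of Gauge Theories}, Comm. Math. Phys. {\bf 81} (1981), 515--525.

10. P. Orland, {\it The Metric on the Space of Yang-Mills Configurations}, hep-th/9607134.

11. D. Alekseevsky, A. Kriegl, M. Losik and P. Michor, {\it The Riemannian Geometry of Orbit Spaces. The Metric, Geodesics, and Integrable Systems}, Publ. Math. Debrecen {\bf 62} (2003).

12. H. Royden, {\it Automorphisms and Isometries of Teichm\"uller Space}, Ann. of Math. Studies {\bf 66} (1971), 369--383.

13. D. Lenze, {\it Isometries of the Ebin Metric}, arXiv:2512.06958.

14. C. R. Miers, {\it Lie Homomorphisms of Operator Algebras}, Pacific J. Math. {\bf 38} (1971), 717--735.

15. F. Cipriani and J.-L. Sauvageot, {\it Derivations as Square Roots of Dirichlet Forms}, J. Funct. Anal. {\bf 201} (2003), 78--120.

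16. P. K. Mitter and C. M. Viallet, {\it On the Bundle of Connections and the Gauge Orbit Manifold in Yang-Mills Theory}, Comm. Math. Phys. {\bf 79} (1981), 457--472.

\end{document}
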